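\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}

\title{A correspondence between hyperbolic and Euclidean calorons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that the moduli space of finite-action $SU(n)$ calorons on $\Hy^3\times S^1$ is homeomorphic to that on $\R^3\times S^1$, for every period and every curvature, and likewise for instantons on $\Hy^3\times\R$ and $\R^4$. No symmetry or fall-off condition is assumed. The correspondence preserves charge, holonomy and magnetic charges, and it provides every hyperbolic caloron with a zero curvature limit.
\end{abstract}

\section{Introduction}

Finite-action self-dual gauge fields on flat space are well understood. On $\R^4$ they all come from the ADHM construction \cite{adhm}. On $\R^3\times S^1$, where they are called calorons, there are explicit solutions with trivial \cite{hs} and non-trivial \cite{kvb,ll} holonomy, and a description by Nahm data \cite{ch}.

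Much less is known when $\R^3$ is replaced by hyperbolic space. For one value of the period, $\Hy^3\times S^1$ is conformal to $S^4\setminus S^2$, and solutions can be imported from $S^4$ \cite{atiyah,gm}. Harland \cite{harland} used Witten's ansatz \cite{witten} to find $SO(3)$-symmetric charge 1 calorons of any period, together with instantons on $\Hy^3\times\R$. Sibner, Sibner and Yang \cite{ssy} proved the existence of a $2k$-parameter family of $SO(3)$-symmetric calorons of each charge $k$. Sibner and Sibner \cite{ss12} constructed hyperbolic monopoles of any mass and charge, and observed that these are calorons which are constant along the circle and can have non-trivial holonomy. Harland asked about solutions without symmetry, about non-trivial holonomy, and whether a hyperbolic caloron always has a zero curvature limit, as a hyperbolic monopole does \cite{jn97}.

In this article we answer these questions by classifying all finite-action solutions in terms of Euclidean ones. We will show that the moduli space does not depend on the curvature, even when the curvature is zero. For example, the $SU(2)$ hyperbolic instantons of charge $k$ form a manifold of dimension $8k-3$ parametrised by ADHM data, and each caloron of \cite{kvb,ll} has a hyperbolic version with the same holonomy.

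We regard the complement of an axis as the product of a sphere and a Riemann surface. This viewpoint goes back to Atiyah \cite{atiyah84}. It was combined with Hermitian--Yang--Mills theory by Jarvis and Norbury \cite{jn98} on $S^4$, and by Norbury \cite{norbury00} for Euclidean calorons; these papers and \cite{jn97} are the closest to ours in method. Solving Dirichlet problems \cite{don92} under a barrier built from a Green's function is also an established technique \cite{ni}. The new ingredients are a barrier which is controlled by the action alone and remains finite down to zero curvature, and a comparison of charges which needs no information about the fields at infinity.

Section \ref{definitions} contains the definitions and the statement of the theorem. In section \ref{construction} we construct the correspondence, and in section \ref{examples} we apply it to some examples. Section \ref{properties} deals with the zero curvature limit and the holonomy, and section \ref{conclusion} lists some remaining questions.

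\section{Hyperbolic calorons and instantons}
\label{definitions}

Fix $n\geq2$ and a period $0<\beta\leq\infty$. Let $\tau$ be the coordinate on $S^1_\beta=\R/\beta\mathbb{Z}$, with the conventions $S^1_\infty=\R$ and $1/\infty=0$. For $\kappa\geq0$ we give $M=\R^3\times S^1_\beta$ the metric
\[ ds^2=d\tau^2+d\mu^2+\Xi_\kappa^2\,d\Omega^2,\qquad \Xi_\kappa=\frac{\sinh\kappa\mu}{\kappa},\qquad \Xi_0=\mu, \]
where $\mu$ is the radial coordinate on $\R^3$. The first factor is Euclidean if $\kappa=0$, and is otherwise hyperbolic with curvature $-\kappa^2$. In the notation of \cite{harland}, $\kappa=2/S$. We call $\{\mu=0\}$ the axis.

Let $\cM_\kappa$ be the set of gauge equivalence classes of smooth self-dual $SU(n)$ gauge fields on $M$ whose charge
\[ W=\frac{1}{8\pi^2}\int_M|F|^2\,d\mathrm{vol} \]
is finite. Here $|F|^2=-\sum_{a<b}\Tr F_{ab}^2$ in an orthonormal frame, and the action is $2\pi^2W$. Let $\cM$ be the disjoint union of the $\cM_\kappa$, $\kappa\geq0$. A sequence $A_j\in\cM_{\kappa_j}$ converges in $\cM$ to $A\in\cM_\kappa$ if $\kappa_j\to\kappa$, $W(A_j)\to W(A)$, and, after gauge transformations, $A_j\to A$ smoothly on compact sets.

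If $\beta<\infty$, let $P(x)$ be the holonomy around $\{x\}\times S^1_\beta$. We will see in section \ref{infinity} that its conjugacy class has a limit $P_\infty$ as $x\to\infty$, called the holonomy of the caloron. For each distinct eigenvalue of $P_\infty$, the nearby eigenvalues of $P(x)$ define a vector bundle over any large sphere. The degrees of these bundles are the magnetic charges (compare \cite{gpy}).

\begin{theorem}
There are bijections $T_\kappa:\cM_0\to\cM_\kappa$, with $T_0$ the identity, such that:
\begin{enumerate}
\item[(i)] $(\kappa,A)\mapsto T_\kappa A$ is a homeomorphism $[0,\infty)\times\cM_0\to\cM$;
\item[(ii)] $T_\kappa$ preserves $W$, and commutes with rotations about the axis and translations of $\tau$;
\item[(iii)] if $\beta<\infty$, $T_\kappa$ preserves the holonomy and the magnetic charges.
\end{enumerate}
\end{theorem}

The proof uses the following known results. The first three are due to Uhlenbeck (see \cite{dk}, chapters 2 and 4), and their constants are uniform for bounded $\kappa$.
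\begin{enumerate}
\item[(a)] If $A$ is self-dual on a small ball of radius $r$ and $\|F\|_{L^2}$ is small there, then $r^2|F|\leq C\|F\|_{L^2}$ at the centre. In particular, $|F|\to0$ at infinity for all $A\in\cM$.
\item[(b)] A gauge field on a small ball with $\|F\|_{L^2}$ small has a Coulomb gauge in which $\|A\|_{W^{1,2}}\leq C\|F\|_{L^2}$. A self-dual field in Coulomb gauge with small $W^{1,2}$ norm is smooth in the interior.
\item[(c)] Suppose $A_j\in\cM_{\kappa_j}$, $\kappa_j\to\kappa$ and $W(A_j)\to W_0<\infty$. After gauge transformations, a subsequence converges smoothly on compact sets, away from a finite set $Z$, to some $A\in\cM_\kappa$ with $W(A)+|Z|\leq W_0$.
\item[(d)] A holomorphic bundle over a compact connected K\"ahler manifold with non-empty boundary has a Hermitian metric with $\Lambda F=0$ and any prescribed smooth boundary values \cite[Theorem 1]{don92}.
\item[(e)] If a sequence of metrics with $\Lambda F=0$ on a fixed holomorphic bundle is locally bounded above and below, then all its derivatives are locally bounded \cite[Proposition 1]{bs}, \cite[Theorem C.1]{jw}.
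\end{enumerate}

\section{Construction}
\label{construction}

\subsection{Complex gauge transformations}

Let $\Sigma=(0,\infty)\times S^1_\beta$, with complex coordinate $z=\mu+i\tau$ and Laplacian $\Delta=\partial_\mu^2+\partial_\tau^2$. The complement of the axis is $Y=\Sigma\times S^2$, and its metric is conformal to the K\"ahler metric $\Xi_\kappa^{-2}|dz|^2+d\Omega^2$. We choose the complex structure on $S^2$ so that self-dual fields on $M$ are anti-self-dual for the complex orientation of $Y$. This complex structure does not involve $\kappa$.

Put $p=iF_{\mu\tau}$ and $q=iF_{12}$, where $1,2$ refer to an oriented orthonormal frame on the unit sphere. The self-dual equations on $Y$ are
\[ F^{0,2}=0,\qquad K_\kappa:=p+\Xi_\kappa^{-2}q=0. \]
So a solution $A$ defines a holomorphic bundle on $Y$. For any Hermitian metric $H$ on this bundle, we write $F_H$, $p_H$, $q_H$ and $K_\kappa(H)$ for the quantities formed from its Chern connection. The metric $H=1$ gives back $A$. All our metrics have determinant 1. If $H=g^\dagger g$ with $g:Y\to SL(n,\mathbb{C})$, then $g$ identifies the Chern connection of $H$ with the $SU(n)$ gauge field $A'$ defined by
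\begin{equation}
\label{cgt}
\bar\partial g+(A')^{0,1}g=gA^{0,1}.
\end{equation}

The distance $d(H,H')$ at a point is the least $c$ such that $e^{-c}H\leq H'\leq e^cH$. We write $\langle\,\cdot\,\rangle$ for the mean over $S^2$, and set $D(H,H')=\langle d(H,H')\rangle$, a continuous function on $\Sigma$. Both $d$ and $D$ obey the triangle inequality.

We call $A\in\cM_\kappa$ and $A'\in\cM_{\kappa'}$ \emph{partners} if (\ref{cgt}) holds for some smooth $g:Y\to SL(n,\mathbb{C})$ such that $D=D(1,g^\dagger g)$ satisfies
\begin{equation}
\label{partner}
D\leq C\mu\ \mbox{ on }\Sigma,\qquad \sup_\tau D=o(\mu)\ \mbox{ as }\mu\to\infty.
\end{equation}
This is an equivalence relation on $\cM$. The field $T_\kappa A$ will be the partner of $A$ in $\cM_\kappa$.

We need some standard differential inequalities. A non-vanishing holomorphic section $v$ of a Hermitian holomorphic bundle satisfies $\Delta\ln|v|^2\geq-2(pv,v)/|v|^2$, and similarly on $S^2$ with $q$ in place of $p$. Take $v$ to be the identity map between the metrics $H$ and $H'$, and let
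\[ u=\ln\big(\tfrac1n\Tr H^{-1}H'\big),\qquad L_\kappa=\Delta+\Xi_\kappa^{-2}\Delta_{S^2}. \]
With $\|\cdot\|$ denoting operator norms in the relevant metrics, we obtain
\begin{align}
\label{u2}
\Delta u&\geq-2\|p_H\|-2\|p_{H'}\|,\\
\label{u4}
L_\kappa u&\geq-2\|K_\kappa(H)\|-2\|K_\kappa(H')\|.
\end{align}
Now apply (\ref{u4}) to the $m$-th symmetric power of the bundle, divide by $m$, and let $m\to\infty$. This shows that the logarithm of the largest eigenvalue of $H^{-1}H'$ obeys (\ref{u4}) as a distribution. The same is true with $H$ and $H'$ exchanged, and hence for the maximum of the two functions, which is $d$. Averaging over the sphere gives
\begin{equation}
\label{Dineq}
\Delta D(H,H')\geq-2\big\langle\|K_\kappa(H)\|+\|K_\kappa(H')\|\big\rangle.
\end{equation}

Since the determinants are 1, we have $0\leq u\leq d\leq(n-1)(u+\ln n)$. The local maximum principle \cite[Theorem 9.20]{gt} applied to (\ref{u4}) therefore has the following consequence.
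\begin{enumerate}
\item[($*$)] Local bounds on $D$, $\|K_\kappa(H)\|$ and $\|K_\kappa(H')\|$ imply local pointwise bounds on $d$, uniformly for bounded $\kappa$.
\end{enumerate}

\begin{lemma}
\label{unique}
Partners in the same $\cM_\kappa$ are gauge equivalent.
\end{lemma}
\begin{proof}
By (\ref{Dineq}), $D$ is subharmonic. Given $\epsilon>0$, the function $D-\epsilon\mu$ is bounded on $\{0<\mu<R\}$, and is non-positive on the boundary if $R$ is large. The maximum principle for a cylinder or strip gives $D\leq\epsilon\mu$. So $D=0$, and $g$ is a unitary gauge transformation on $Y$. It relates two fields which are smooth on $M$, so $dg=gA-A'g$ is bounded near each point of the axis. Thus $g$ has a Lipschitz extension to $M$, which is smooth by the same equation.
\end{proof}

\subsection{The Green's function}

The minimal positive Green's function of $-\Delta$ on $\Sigma$ is
\[ G(z,z')=\frac{1}{2\pi}\ln\left|\frac{\sinh(\pi(z+\bar z')/\beta)}{\sinh(\pi(z-z')/\beta)}\right|, \]
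where for $\beta=\infty$ the quotient is $(z+\bar z')/(z-z')$. We write $Gf$ for $\int_\Sigma G(\cdot,z')f(z')\,d\mu'd\tau'$. Minimality means that if $v\geq0$ and $-\Delta v=f\geq0$, then $v\geq Gf$.

Let $\mu_<$ and $\mu_>$ be the smaller and larger of $\mu,\mu'$. The Fourier transform of $G$ in $\tau-\tau'$ is
\[ \hat G(\omega)=\frac12\int_{\mu_>-\mu_<}^{\mu_>+\mu_<}e^{-|\omega|t}\,dt. \]
This decreases with $|\omega|$, and $\hat G(0)=\mu_<$. From $t+t'\geq2\sqrt{tt'}$ we get
\[ \int_0^\infty\hat G^2d\omega=\frac14\iint\frac{dt\,dt'}{t+t'}\leq\frac12\left(\sqrt{\mu_>+\mu_<}-\sqrt{\mu_>-\mu_<}\right)^2\leq\frac{\mu_<^2}{\mu_>}. \]
By Parseval's identity, comparing the sum over $\omega\neq0$ with an integral if $\beta<\infty$,
\begin{equation}
\label{G2}
\int_{S^1_\beta}G(z,z')^2\,d\tau'\leq\mu_<^2\left(\frac1\beta+\frac1{\mu'}\right).
\end{equation}

As $\mu\to0$, $G/\mu$ tends to the Poisson kernel $\Pi(\tau,z')>0$, which satisfies $\int\Pi\,d\tau=1$. The formula for $G$ also gives $G/\mu\leq C(1+\mathrm{dist}(z,z')^{-1})$ for $\mu\leq1$. Hence, if $f$ is integrable on $\Sigma$ and locally bounded up to $\mu=0$, then $Gf$ is finite, and by uniform integrability
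\begin{equation}
\label{poisson}
\lim_{\mu\to0}\frac{Gf(\mu,\tau)}{\mu}=\int_\Sigma\Pi(\tau,z')f(z')\,d\mu'd\tau'.
\end{equation}

\subsection{Smoothness on the axis}

Our solutions will at first be defined only on $Y$. For $SU(2)$ the next lemma follows from \cite{ss92}. We give a proof for $SU(n)$ by the cut-off method used for point singularities in \cite[section 4.4]{dk}.

\begin{lemma}
\label{axis}
A finite-action self-dual field on $Y$ is gauge equivalent to the restriction of an element of $\cM_\kappa$.
\end{lemma}
\begin{proof}
Let $B$ be a small ball centred on the axis, on which the action is small. For small $r$, cover $B\cap\{r/2\leq\mu\leq r\}$ by the cells
\[ Q_i=\{r/2\leq\mu\leq r,\ ir\leq\tau\leq(i+3/2)r\}. \]
Let $\eta_i$ be the $L^2$ norm of $F$ on the $r/4$-neighbourhood of $Q_i$. Then $\sum\eta_i^2\to0$ as $r\to0$, and $|F|\leq C\eta_i/r^2$ on $Q_i$ by (a).

Split $Q_i$ into two overlapping pieces lying over enlarged hemispheres. A radial gauge on each piece has $|A|\leq C\eta_i/r$. The overlap is connected, so after a constant gauge transformation the transition function is $\exp\xi$ with $|\xi|+r|d\xi|\leq C\eta_i$. Cutting off $\xi$ merges the two gauges into one with the same type of bound. Now merge the gauges on consecutive cells in the same way. Constant gauge transformations do not change $|A|$, so errors do not accumulate, and we obtain a gauge on the union with $|A|\leq C(\eta_{i-1}+\eta_i+\eta_{i+1})/r$ on $Q_i$.

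In this gauge replace $A$ by $\chi(\mu/r)A$, where $\chi$ vanishes near $[0,1/2]$ and equals 1 near $[1,\infty)$. The result is a smooth connection $A_r$ over $B$ which equals $A$ for $\mu\geq r$. Its curvature in the shell is $\chi F+d\chi\wedge A+(\chi^2-\chi)A\wedge A$, with squared $L^2$ norm at most $C\sum\eta_i^2\to0$. By (b), the $A_r$ in Coulomb gauge have a weak $W^{1,2}$ limit $A_0$ along a subsequence, and $A_0$ is self-dual and smooth. The gauge transformations from $A$ to these Coulomb gauges are bounded in $W^{1,4}_{\rm loc}(B\cap Y)$. Their limit takes $A$ to $A_0$ on $B\cap Y$, and is therefore smooth.

The transition functions between these local extensions continue across the axis, as in Lemma \ref{unique}. We obtain a connection on an $SU(n)$ bundle over $M$, and every such bundle is trivial.
\end{proof}

\subsection{Changing the curvature}

\begin{lemma}
\label{step}
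Let $A\in\cM_\kappa$ with $\kappa\geq0$, and let $\kappa'>\kappa/2$. Then $A$ has a partner $A'\in\cM_{\kappa'}$ with $W(A')\leq W(A)$. It satisfies $D\leq\Theta(\mu)$, where
\begin{equation}
\label{Theta}
\Theta(\mu)^2=8\pi^2W(A)\int_0^\infty\mu_<^2\left(\frac1\beta+\frac1{\mu'}\right)w(\mu')^2\,d\mu',\qquad w=\Xi_\kappa\left|\Xi_\kappa^{-2}-\Xi_{\kappa'}^{-2}\right|.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The barrier.} For any metric $H$, define a function $e_H$ on $\Sigma$ by integrating over the sphere:
\[ \int_{S^2}\Tr(F_H\wedge F_H)=e_H\,d\mu\wedge d\tau. \]
This definition does not involve $\kappa$. If $H$ solves the equations for some value of $\kappa$, then $e_H=\Xi_\kappa^2\int_{S^2}|F_H|^2d\Omega\geq0$ for that value. Write $e$ for $e_H$ with $H=1$, so that $\int_\Sigma e=8\pi^2W(A)$ and $2\langle\|p\|\rangle\leq\sqrt e/\Xi_\kappa$.

Since $q=-\Xi_\kappa^2p$, we have $K_{\kappa'}(1)=(1-\Xi_\kappa^2/\Xi_{\kappa'}^2)p$. Therefore
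\[ f:=2\langle\|K_{\kappa'}(1)\|\rangle\leq w\sqrt e. \]
The Cauchy--Schwarz inequality and (\ref{G2}) give $Gf\leq\Theta$.

The function $w$ is $O(\mu)$ at zero. At infinity it is $O(1/\mu)$ if $\kappa=0$, and decays exponentially if $\kappa>0$, because $\kappa'>\kappa/2$. So $\int(1+1/\mu)w^2d\mu<\infty$. It follows that $\Theta\leq C\mu$ and, by dominated convergence, that $\Theta=o(\mu)$ at infinity.

\emph{Existence.} Exhaust $\Sigma$ by compact, connected, smoothly bounded domains $\Sigma_j$. By (d) there are metrics $H_j$ over $\Sigma_j\times S^2$ with $K_{\kappa'}(H_j)=0$ and $H_j=1$ on the boundary. The function $\ln\det H_j$ is annihilated by $L_{\kappa'}$ and vanishes on the boundary, so $\det H_j=1$. By (\ref{Dineq}) and the maximum principle,
\[ D(1,H_j)\leq Gf\leq\Theta. \]
By ($*$) and (e), a subsequence converges smoothly on compact subsets of $Y$. The limit $H$ satisfies $K_{\kappa'}(H)=0$ and $D(1,H)\leq\Theta$.

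\emph{The charge.} We use the Bott--Chern formula and the convexity of Donaldson's functional \cite{don85} on each sphere. Write $H=\exp s$ and $H_t=\exp(ts)$, and define
\[ N(z)=\int_0^1\!\int_{\{z\}\times S^2}\Tr(s\,q_{H_t})\,d\Omega\,dt. \]
We have $\frac{d}{dt}F_{H_t}=\bar\partial\partial_{H_t}s$, so the Bianchi identity gives
\[ \frac{d}{dt}\Tr(F_{H_t}\wedge F_{H_t})=2\bar\partial\partial\Tr(sF_{H_t}). \]
On functions of $z$, $\bar\partial\partial=\frac i2\Delta\,d\mu\wedge d\tau$. Integrating over $t$ and $S^2$ therefore gives
\begin{equation}
\label{BC}
e_H-e=\Delta N.
\end{equation}
Moreover, the $t$-derivative of the inner integral in $N$ is $\int_{S^2}i\Tr(\partial_{H_t}s\wedge\bar\partial s)\geq0$. Hence
\begin{equation}
\label{Nlower}
N\geq\int_{S^2}\Tr(sq)\,d\Omega\geq-4\pi n\,\Theta\max_{S^2}\|q\|.
\end{equation}

For an upper bound, let $N_j$ be the corresponding function for $H_j$. It vanishes on $\partial\Sigma_j$, and $\Delta N_j=e_{H_j}-e\geq-e$. So $N_j\leq Ge$, and in the limit $N\leq Ge$. Thus $v=Ge-N$ is non-negative, and $-\Delta v=e_H$ by (\ref{BC}). Minimality of $G$ and (\ref{Nlower}) give
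\[ Ge_H\leq Ge-N\leq Ge+4\pi n\,\Theta\max_{S^2}\|q\|. \]
For fixed $\tau$ the last term is $O(\mu^3)$ as $\mu\to0$, because $A$ is smooth on the axis and so $q=O(\mu^2)$. Divide by $\mu$ and let $\mu\to0$, using Fatou's lemma on the left and (\ref{poisson}) on the right:
\[ \int_\Sigma\Pi(\tau,\cdot)\,e_H\leq\int_\Sigma\Pi(\tau,\cdot)\,e. \]
Integrating over $\tau$ gives $\int_\Sigma e_H\leq\int_\Sigma e$.

The field $A'$ defined by (\ref{cgt}) with $g=H^{1/2}$ therefore has charge at most $W(A)$. By Lemma \ref{axis} it is smooth on $M$ after a unitary gauge transformation, which does not change $g^\dagger g$.
\end{proof}

Lemma \ref{step} does not reach $\kappa'=0$. To get there we will take many small steps and show that their total length is finite. For $\sigma>0$, let
\[ \psi_\sigma(\mu)=\min(\mu,1/\sigma)\left(1+\frac{1}{\beta\sigma}\right)^{1/2}. \]

\begin{lemma}
\label{chain}
Let $\kappa,\kappa'>0$. Every $A\in\cM_\kappa$ has a partner $A'\in\cM_{\kappa'}$, and for an absolute constant $C_0$,
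\begin{equation}
\label{estimate}
W(A')=W(A),\qquad D\leq C_0\sqrt{W(A)}\left|\int_\kappa^{\kappa'}\psi_\sigma(\mu)\,d\sigma\right|.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $|\kappa'-\kappa|\leq\kappa/4$. Lemma \ref{step} gives $A'$, and it also gives a partner of $A'$ in $\cM_\kappa$, which is $A$ by Lemma \ref{unique}. Neither step increases the charge, so $W(A')=W(A)$.

With $y=\sigma\mu$ we have
\[ \left|\partial_\sigma\Xi_\sigma^{-2}\right|=2\sigma\,\frac{y\coth y-1}{\sinh^2y}\leq C\sigma(1+y)e^{-2y}. \]
Also $\Xi_\kappa\leq\mu e^{\kappa\mu}$. So, writing $x=\kappa\mu'$,
\[ w(\mu')\leq C|\kappa'-\kappa|\,x(1+x)e^{-x/2},\qquad\mu_<\leq\min(\mu,1/\kappa)(1+x). \]
Substituting in (\ref{Theta}),
\[ \Theta^2\leq CW(A)|\kappa'-\kappa|^2\min(\mu,1/\kappa)^2\int_0^\infty\left(\frac1{\beta\kappa}+\frac1x\right)x^2(1+x)^4e^{-x}dx. \]
Hence $\Theta\leq C\sqrt{W(A)}\,|\kappa'-\kappa|\psi_\kappa$. For $\sigma$ between $\kappa$ and $\kappa'$, the ratio $\psi_\kappa/\psi_\sigma$ is bounded by an absolute constant, and (\ref{estimate}) follows.

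In general, divide the interval from $\kappa$ to $\kappa'$ into finitely many such steps. The triangle inequality gives (\ref{estimate}) with the same $C_0$.
\end{proof}

The function $\psi_\sigma/\mu$ is at most $1+(\beta\sigma)^{-1/2}$, which is integrable at $\sigma=0$, and it tends to zero as $\mu\to\infty$. So the bound in (\ref{estimate}) is finite, and implies (\ref{partner}), even if $\kappa$ or $\kappa'$ is zero.

\subsection{The correspondence}

\begin{lemma}
\label{limit}
Suppose $A_j\in\cM_{\kappa_j}$ converges in $\cM$ to $A\in\cM_\kappa$. Suppose also that $\kappa_j'\to\kappa'$, and that $A_j'\in\cM_{\kappa_j'}$ is a partner of $A_j$ satisfying (\ref{estimate}). Then $A$ has a partner $A'\in\cM_{\kappa'}$ which satisfies the bound on $D$ in (\ref{estimate}) and has $W(A')\leq W(A)$. If $W(A')=W(A)$, a subsequence of $A_j'$ converges to $A'$ in $\cM$.
\end{lemma}
\begin{proof}
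By (c), we may assume that $A_j'$ converges away from a finite set $Z$ to $A'\in\cM_{\kappa'}$, with $W(A')+|Z|\leq W(A)$. Let $g_j$ relate $A_j$ to $A_j'$. By (\ref{estimate}) and ($*$), the norms of the $g_j$ are locally uniformly bounded on $Y$. Equation (\ref{cgt}) is linear and elliptic, so a subsequence converges smoothly on compact subsets of $Y\setminus Z$. The limit $g$ is a holomorphic map between the bundles defined by $A$ and $A'$, and has determinant 1. It extends across $Z\cap Y$ by Hartogs' theorem. The bound on $D$ passes to the limit, so $A'$ is a partner of $A$. If the charges agree, then $Z$ is empty.
\end{proof}

We can now prove parts (i) and (ii) of the theorem. Let $A\in\cM_\kappa$ with $\kappa>0$. Apply Lemmas \ref{chain} and \ref{limit} with $A_j=A$ and $\kappa_j'\downarrow0$. This gives a partner $A_0\in\cM_0$ with $W(A_0)\leq W(A)$. By Lemma \ref{step}, $A_0$ has a partner in $\cM_\kappa$ of charge at most $W(A_0)$, and by Lemma \ref{unique} this partner is $A$. So $W(A_0)=W(A)$. Conversely, every element of $\cM_0$ has a partner in $\cM_\kappa$ by Lemma \ref{step}, and so arises in this way.

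Thus every class of partners meets each $\cM_\kappa$, $\kappa\geq0$, in exactly one point, and (\ref{estimate}) holds for all $\kappa,\kappa'\geq0$. This defines the bijections $T_\kappa$ and shows that they preserve $W$. Rotations and translations of $\tau$ act holomorphically on $Y$ and preserve (\ref{partner}), which proves (ii).

Finally, consider the map $\cM\times[0,\infty)\to\cM$ which sends $(A,\kappa')$ to the partner of $A$ in $\cM_{\kappa'}$. It is continuous, by Lemma \ref{limit} applied to every subsequence of a convergent sequence. Both the map in (i) and its inverse are obtained from it, which proves (i). Part (iii) will be proved in section \ref{properties}.

\section{Examples}
\label{examples}

In this section the gauge group is $SU(2)$.

\subsection{Symmetric solutions}

For the solutions of \cite{harland} the correspondence is explicit. An $SO(3)$-symmetric field is a vortex on $\Sigma$ with Higgs field $\phi$. Two vortices whose Higgs fields have the same zeros are related by a complexified $U(1)$ gauge transformation, for which $d=\big|\ln|\phi'/\phi|\big|$.

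Harland's charge 1 instanton comes from the function $e^{-\kappa z}(\lambda-\kappa z)/(\lambda+\kappa z)$, with $\lambda>0$. Substituting this in his formula for $\phi$ gives
\[ |\phi|=\frac{|z^2-\nu^2|}{|z|^2+\nu^2+2\lambda\kappa^{-2}(\kappa\mu\coth\kappa\mu-1)},\qquad\nu^2=\frac{\lambda(\lambda+2)}{\kappa^2}. \]
The Euclidean 1-instanton of size $\nu$ has $|\phi|=|z^2-\nu^2|/(|z|^2+\nu^2)$. So $d\leq2\lambda\mu/(\kappa(\mu^2+\nu^2))$, and the two are partners.

The charge 1 monopoles, regarded as calorons, have
\[ |\phi|=\frac{(m+\kappa)\,\Xi_\kappa}{\sinh(m+\kappa)\mu},\qquad m>0. \]
Those with the same $m$ are partners. The distance from the Euclidean one to a hyperbolic one grows like $\ln\mu$, which shows why (\ref{partner}) must allow unbounded $D$.

\subsection{Charge $k$ instantons}

If $\beta=\infty$, then $\cM_0$ is the space of instantons on $S^4$. By the theorem, the finite-action self-dual fields on $\Hy^3\times\R$ have integer charge, and are in bijection with equivalence classes of ADHM data \cite{adhm}. Those of charge $k\geq1$ form a manifold of dimension $8k-3$, since this is true on $S^4$ \cite{ahs}.

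\subsection{Calorons with trivial holonomy}

Let $\beta<\infty$. For $\kappa=2\pi/\beta$, $M$ is conformal to $S^4\setminus S^2$. A finite-action $SU(2)$ Yang--Mills field on $S^4\setminus S^2$ with trivial limit holonomy extends over $S^4$ \cite{ss92}. So for this $\kappa$ the calorons with $P_\infty=1$ are exactly the instantons on $S^4$. The two topologies agree, because by Uhlenbeck compactness a bubble on $S^2$ would lower the charge of the limit.

By the theorem, the charge $k$ calorons with $P_\infty=1$ form a manifold of dimension $8k-3$ for \emph{every} period and curvature. It is homeomorphic to the moduli space of $k$-instantons on $S^4$. This may be compared with the $2k$ parameters of the symmetric solutions in \cite{ssy}.

\subsection{Calorons with non-trivial holonomy}

For each holonomy $P_\infty\neq\pm1$, the solutions of Kraan and van Baal \cite{kvb} and Lee and Lu \cite{ll} are Euclidean calorons with $W=1$ and zero magnetic charge. Applying $T_\kappa$ gives hyperbolic calorons with the same invariants, for any period and curvature. By (ii) they have the same stabilisers in $SO(3)\times S^1_\beta$ as the Euclidean solutions. In particular they depend on $\tau$ and are not $SO(3)$-symmetric, so they are not among the solutions of \cite{harland,ssy,ss12}. In the same way, every Euclidean caloron obtained from Nahm data \cite{ch} has a hyperbolic partner.

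\section{Properties}
\label{properties}

\subsection{Zero curvature limit}

By part (i) of the theorem, every hyperbolic caloron or instanton lies on a continuous path $\kappa\mapsto T_\kappa A$ with $A\in\cM_0$. As $\kappa\to0$ the path converges to $A$ smoothly on compact sets, modulo gauge transformations, and no charge is lost. Every finite-action Euclidean solution is the limit of exactly one of these paths. The estimate (\ref{estimate}) gives a rate: the mean distance between $A$ and $T_\kappa A$ satisfies
\[ D\leq C_0\sqrt{W}\,\mu\left(\kappa+2\sqrt{\kappa/\beta}\right). \]

\subsection{Holonomy at infinity}
\label{infinity}

From now on $\beta<\infty$. The existence of a limit holonomy for finite-action fields is familiar from \cite{ss92}; we need a version which is uniform in $\kappa$.

\begin{lemma}
\label{holonomy}
For $A\in\cM$, the conjugacy class of $P(x)$ has a limit $P_\infty$ as $x\to\infty$. The convergence is uniform along any convergent sequence in $\cM$.
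\end{lemma}
\begin{proof}
It is enough to consider the functions $\varphi=\Tr P^m$, $1\leq m\leq n$. They satisfy $|\nabla\varphi|\leq C\int|F|\,d\tau$, so $\|\nabla\varphi\|_{L^2}^2\leq CW$. Let $\varphi_r(x)$ and $\gamma_r(x)$ be the means of $\varphi$ and $|\nabla\varphi|$ over the geodesic sphere of radius $r$ about $x$. Then $|\partial_r\varphi_r|\leq\gamma_r$, and
\begin{equation}
\label{gamma}
\int_0^\infty\Xi_\kappa(r)^2\gamma_r(x)^2\,dr\leq CW.
\end{equation}
Since $\Xi_\kappa(r)\geq r$, this gives $\int_R^\infty\gamma_r\,dr\leq C\sqrt{W/R}$. So $c(x)=\lim_{r\to\infty}\varphi_r(x)$ exists.

Translate the centre along a unit speed geodesic $x_t$ from $x$ to $x'$. Points on the sphere of radius $r$ move with speed at most $\cosh\kappa r$, which is at most a constant times $\Xi_\kappa(r)$ for $r\geq1$. Hence $|\varphi_r(x)-\varphi_r(x')|\leq C\,\Xi_\kappa(r)\int\gamma_r(x_t)\,dt$. By (\ref{gamma}) this is square integrable over $r\geq1$, so $c(x)=c(x')$. Thus $c$ is a constant, and for every $R$,
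\[ |\varphi(x)-c|\leq CR\sup_{B_R(x)\times S^1_\beta}|F|+C\sqrt{W/R}, \]
with $C$ depending only on $n$ and $\beta$. By (a), $\varphi(x)\to c$ as $x\to\infty$.

Along a convergent sequence in $\cM$, the action densities converge pointwise and their integrals converge, so they converge in $L^1$. The action outside a large compact set is therefore uniformly small. By (a), $|F|\to0$ uniformly along the sequence, and the same is then true of $|\varphi-c|$.
\end{proof}

In particular, $P_\infty$ is continuous on $\cM$. Along a path in $\cM$ on which $P_\infty$ is constant, the bundles defining the magnetic charges vary continuously over a fixed large sphere, locally in the parameter. So the magnetic charges are also constant along such a path.

\subsection{Invariance of the holonomy}

To prove (iii), it remains to show that partners $A\in\cM_\kappa$ and $A'\in\cM_{\kappa'}$ have the same holonomy. By continuity we may assume that $\kappa,\kappa'>0$. Then $D$ is bounded, by (\ref{estimate}). So for each integer $j\geq1$ there is a point $\zeta_j\in S^2$ such that
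\begin{equation}
\label{weight}
\int_\Sigma\frac{d(z,\zeta_j)}{1+(\mu-j)^2}\,d\mu\,d\tau\leq C,
\end{equation}
where $d=d(1,g^\dagger g)$ and $C$ is independent of $j$.

Restrict $A$, $A'$ and $g$ to $\Sigma\times\{\zeta_j\}$, and translate $\mu=j$ to $\mu=0$. For each field choose a gauge in which $A_\mu=0$ and $A_\tau$ is a bounded constant on the circle $\mu=0$. The curvatures tend to zero uniformly on compact sets. So, along a subsequence, the two fields converge to constant flat connections on $\R\times S^1_\beta$. By Lemma \ref{holonomy} their holonomies are $P_\infty$ and $P_\infty'$.

By (\ref{u2}), (\ref{weight}) and the mean value inequality, the translates of $g$ are locally bounded. By (\ref{cgt}) a subsequence converges to a holomorphic map $g_\infty$ between the two flat bundles, with determinant 1. The function $u=\ln(\frac1n\Tr g_\infty^\dagger g_\infty)$ is non-negative and subharmonic, and $u/(1+\mu^2)$ is integrable by (\ref{weight}).

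The mean of $u$ over $\tau$ is a non-negative convex function on $\R$. If it were not constant it would grow at least linearly at one end, contradicting this integrability. So $\int\Delta u\,d\tau=0$, and $u$ is harmonic. Being non-negative, it is constant. Then
\[ 0=\Delta\Tr g_\infty^\dagger g_\infty=2|\nabla g_\infty|^2, \]
so $g_\infty$ is parallel and conjugates one holonomy to the other. This completes the proof of the theorem.

\section{Conclusion}
\label{conclusion}

We have shown that hyperbolic calorons and instantons have the same moduli spaces as Euclidean ones, with the same charges and holonomies, and that the two are joined by canonical paths once an origin in $\R^3$ is chosen. The only hypothesis on the fields is finite action.

The maps $T_\kappa$ are obtained by solving a non-linear elliptic equation, so they do not give formulae for the gauge fields in general. It would be useful to have closed expressions for the partners of the calorons in \cite{kvb,ll}. We have proved that $T_\kappa$ is a homeomorphism, but have not studied its smoothness or its effect on metrics on the moduli spaces. We have also not addressed Harland's question of how much of a hyperbolic caloron is determined by its values at infinity.

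\end{document}
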